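\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\f{\frac}
\def\g{\gamma}
\def\n{\nabla}
\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\cTF{c_{\rm TF}}
\def\Wo{W_{\rm osc}}
\def\Sum{\mathop{{\sum}'}}

\title{The Lieb-Thirring Conjecture for Slowly Varying Fermi Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lieb-Thirring conjecture states that in $\R^d$, $d\geq3$, the kinetic energy of fermions is at least the Thomas-Fermi energy of their density. It would determine the collapse threshold of large attractive mass-critical Fermi systems. We prove an inequality for all fermionic states which has the exact Thomas-Fermi constant, a positive gradient term, and an error caused only by variations on the scale of the Fermi wavelength. As a consequence, for every probability density $\sigma$ on $\R^d$, $d\geq3$, the conjectured inequality holds for all states of density $N\sigma$ once $N\geq N_0(\sigma)$, with a surplus at least of order $N$. No smoothness of $\sigma$ and no condition on classical orbits is required. We also prove the conjectured bound for all positive periodic potentials of sufficiently long wavelength. The full conjecture remains open.
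\end{abstract}

\section{Introduction}

A Fermi gas with attractive interactions is kept from collapsing by the kinetic energy that the Pauli principle forces on it. In the mass-critical model in $\R^3$, a state $\g=\sum_{i=1}^N|u_i\rangle\langle u_i|$ with orthonormal orbitals and density $\rho_\g=\sum_i|u_i|^2$ has the energy
\begin{equation*}
E_a(\g)=\Tr(-\Delta+V_{\rm ext})\g-a\int_{\R^3}\rho_\g^{\f53}dx,\qquad a>0,
\end{equation*}
where $V_{\rm ext}\geq0$ is a trap. Guo, Li and Wu \cite{GLW} showed that ground states exist when $a$ is below the best constant $a_N^*$ of the finite-rank Lieb-Thirring inequality of Frank, Gontier and Lewin \cite{FGL}. Under a full-rank assumption, they also described the collapse in a ring-shaped trap as $a\nearrow a_N^*$. The thresholds $a_N^*$ are non-increasing in $N$, and their limit is unknown.

To determine this limit is a classical problem. We call $\g\neq0$ a \emph{state} if it is a trace-class operator on $L^2(\R^d)$ with $0\leq\g\leq1$ and $\Tr(-\Delta\g)<\infty$. Set
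\begin{equation*}
L_0=\f{|B_1|}{(2\pi)^d},\qquad \cTF=\f d{d+2}L_0^{-\f2d},\qquad \Phi(V)=\f{2L_0}{d+2}V^{1+\f d2}.
\end{equation*}
Lieb and Thirring \cite{LT} conjectured that for $d\geq3$ every state satisfies
\begin{equation}\label{LT}
\Tr(-\Delta\g)\geq\cTF\int_{\R^d}\rho_\g^{1+\f2d}dx.
\end{equation}
An equivalent form is $\Tr(-\Delta-V)_-\leq\int\Phi(V)dx$ for all $V\geq0$, where $E_-=\max\{-E,0\}$. For $d=3$ the conjecture says that $\lim_{N\to\infty}a_N^*=\f35(6\pi^2)^{2/3}$.

The best general bound in the literature is due to Read and Schulz \cite{RS}, who proved \eqref{LT} with $\cTF$ replaced by $(3/4)^{1/d}\cTF$. The conjectured constant has been verified for some explicitly solvable potentials, namely the harmonic oscillator \cite{dlB} and Coulomb potentials (see \cite{FHN} and the references therein). The results closest to ours involve the Weizs\"acker energy
\begin{equation*}
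W(\rho)=\int_{\R^d}|\n\sqrt\rho|^2dx,
\end{equation*}
which satisfies $W(\rho_\g)\leq\Tr(-\Delta\g)$ by \cite{HO}. Improving a theorem of Nam \cite{Nam}, Seiringer and Solovej \cite{SS} proved that
\begin{equation*}
\Tr(-\Delta\g)\geq e^{-\eps(1+\f d2)}\cTF\int_{\R^d}\rho_\g^{1+\f2d}dx-\f2{d^2\eps}W(\rho_\g),\qquad\eps>0.
\end{equation*}
For $\rho_\g=N\sigma$ with a fixed profile $\sigma$ in $\R^3$, this gives \eqref{LT} up to an error of order $N^{4/3}$.

Whether \eqref{LT} holds for such densities is decided at the smaller order $N$. The formal expansion of Kirzhnits \cite{Kir} predicts the correction $\f{d-2}{3d}W$ at this order; the expansion on the torus is studied in the recent preprint \cite{torus}. However, periodic classical orbits can make the eigenvalues cluster, and this shell effect contributes at the same order with either sign. For eigenvalue moments of order less than one it dominates, which is how Helffer and Robert \cite{HR} disproved the analogous conjecture. \emph{Our aim is to show that for $d\geq3$ the shell effect cannot overturn \eqref{LT}, and hence to prove \eqref{LT} for slowly varying densities.}

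To measure slow variation, write $\phi=\sqrt\rho$. At points where $\phi(x)>0$ and $\n\phi(x)\neq0$, let $\omega(x)$ be the mean value of
\begin{equation*}
\min\Big\{1,\ \f{|\phi(x+y)-\phi(x)|^2}{\phi(x)^2}+\f{|\n\phi(x+y)-\n\phi(x)|^2}{|\n\phi(x)|^2}\Big\}
\end{equation*}
over the ball $|y|\leq\rho(x)^{-1/d}$, whose radius is of the order of the Fermi wavelength. The two quotients correspond to the two usual conditions for the gradient expansion \cite{HK}. We define
\begin{equation*}
\Wo(\rho)=\int_{\R^d}\omega|\n\phi|^2dx,\qquad W_*(\rho)=\sup_{s>0}\int_{\{s\leq\phi\leq2s\}}|\n\phi|^2dx.
\end{equation*}
For the density of any state we have $0\leq\Wo\leq W$ and $0<W_*\leq W$. Our main result is the following inequality.

\begin{Theorem}\label{T1}
Let $d\geq3$. There exists $c_d>0$, and for every $\eps>0$ there exists $C_{d,\eps}<\infty$, such that every state $\g$ with density $\rho$ satisfies
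\begin{equation}\label{main}
\begin{split}
\Tr(-\Delta\g)\geq\cTF\int_{\R^d}\rho^{1+\f2d}dx&+\Big(\f{d-3}{3d}-\eps\Big)W(\rho)\\
&+c_d\f{W_*(\rho)^2}{W(\rho)}-C_{d,\eps}\Wo(\rho).
\end{split}
\end{equation}
In particular, we have the following.
\begin{enumerate}
\item[(1)] For $d\geq4$ there is $\eta_d>0$ such that \eqref{LT} holds whenever $\Wo\leq\eta_dW$.
\item[(2)] For $d=3$ and every $\tau>0$ there is $\eta(\tau)>0$ such that \eqref{LT} holds whenever $W_*\geq\tau W$ and $\Wo\leq\eta(\tau)W$.
\end{enumerate}
\end{Theorem}

These conditions are invariant under dilations, and the constants do not depend on the particle number or on the size of the system. Every profile of finite kinetic energy meets them for large $N$, which leads to our second result.

\begin{Theorem}\label{T2}
Let $d\geq3$, and let $\sigma$ be any probability density on $\R^d$. Then there exist $N_0(\sigma)<\infty$ and $c(\sigma)>0$ such that every state with $\rho_\g=N\sigma$ and $N\geq N_0(\sigma)$ satisfies
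\begin{equation}\label{profile}
\Tr(-\Delta\g)\geq\cTF\int_{\R^d}\rho_\g^{1+\f2d}dx+c(\sigma)N.
\end{equation}
\end{Theorem}

\begin{Remark}
For the Fermi system in $\R^3$, Theorem \ref{T2} excludes collapse along the profile $\sigma$ for all $a\leq\cTF$ and $N\geq N_0(\sigma)$, because $E_a\to+\infty$ when such a state is shrunk to a point. We do not prove the full conjecture, and we obtain no new numerical bound for $\lim_Na_N^*$. The full conjecture is equivalent to Theorem \ref{T2} with $c(\sigma)=0$ and $N_0$ independent of $\sigma$, as one sees by placing many copies of a state far apart.
\end{Remark}

\begin{Remark}
Theorem \ref{T2} is false for $d=1,2$. For $d=1$, take $\sigma=(\pi\cosh x)^{-1}$ and the March-Young orbitals \cite{MY}
$$u_j=\sqrt\sigma\exp\Big(2\pi i\big(j-\tfrac{N+1}2\big)\int_{-\infty}^x\sigma\Big),\qquad j=1,\dots,N.$$
The left side of \eqref{LT} is then smaller than the right side by $N/24$. For $d=2$, take $\sigma=\pi^{-1}(1+|x|^2)^{-2}$, and multiply $\sqrt\sigma$ by the stereographic images of the spherical harmonics of degree less than $k$. This gives equality in \eqref{LT} for every $N=k^2$.
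\end{Remark}

Frank, Gontier and Lewin \cite{FGLp} proposed that the Lieb-Thirring constants may be attained by periodic potentials. Our last result shows that a crystal of long wavelength never improves on the uniform gas, even if its amplitude is large. Here $\Tr_\Gamma$ denotes the trace per cell of a lattice $\Gamma$.

\begin{Theorem}\label{T3}
Let $d\geq3$ and $\Lambda>1$. There exist $\eta,c>0$, depending only on $d$ and $\Lambda$, with the following property. If $V$ is periodic with respect to a lattice $\Gamma$, $1\leq V\leq\Lambda$, and all wave vectors $q$ of $V$ satisfy $|q|\leq\eta$, then
\begin{equation*}
\Tr_\Gamma(-\Delta-V)_-\leq\int_{\R^d/\Gamma}\Big(\Phi(V)-c|\n V|^2\Big)dx.
\end{equation*}
\end{Theorem}

The proof of Theorem \ref{T1} has three steps. In the first step we study the weighted problem $(-\Delta-V)u=Ewu$. We use the commutator sum rules of Harrell and Stubbe \cite{HS,HS2} and Stubbe's idea of differentiating in Planck's constant \cite{St}. Those works discard the remainders of the sum rules and treat moments of order at least two. We keep the remainders. This expresses the first moment through explicit local terms and a single sum over transitions across the Fermi level, which contains the whole shell effect.

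In the second step we bound that sum by a double commutator. To evaluate the commutator, we need the density of the Fermi projection with an $L^2$ error that is linear in the gradients of $V$ and $w$. We obtain it from convexity and an auxiliary maximization problem. No classical dynamics is used, which is why $H^1$ regularity suffices in the end.

In the third step we localize according to the value of the density, as in \cite{SS}, and choose the weight. The choice $w=V^{1/3}$ gives the coefficient $\f{d-3}{3d}$, which vanishes in the physical dimension. This weight is not a critical point of our bound, and a small change of it produces the positive term $W_*^2/W$.

Section \ref{S2} contains the sum rules. The estimates at the Fermi level are proved in Section \ref{S3}, and Theorems \ref{T1}--\ref{T3} are deduced from them in Section \ref{S4}.

\section{Sum Rules for a Weighted Eigenvalue Problem}\label{S2}

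The goal of this section is Lemma \ref{L24}, which isolates the shell effect. Here and in Section \ref{S3}, integrals and norms are taken over $\T=\R^d/\Gamma$.

Fix a compact box $K\subset(0,\infty)\times\R^r$. For $0<\eta\leq1$, let $z:\T\to K$ be a trigonometric polynomial with wave vectors $|q|\leq\eta$, and put $D=\|\n z\|_2$. A function $F(z)$ with $F\in C^\infty(K,\R)$ is called \emph{slow}. Bernstein's inequality gives
\begin{equation}\label{slow}
\|\n^kF(z)\|_\infty\leq C_k\eta^k,\qquad\|\n^kF(z)\|_2\leq C_k\eta^{k-1}D,\qquad k\geq1.
\end{equation}
Let $V=z_1$, let $w$ be a slow function given by a positive $F$, and let $0<h\leq1$. Constants may depend on $d$, $K$ and the functions $F$, but never on $\Gamma$, $z$, $\eta$ or $h$. The notation $o(\cdot)$ refers to $\eta\to0$ and is uniform in $\Gamma$, $z$ and $h$.

Consider the self-adjoint operator
\begin{equation*}
A=w^{-1}(p^2-V),\qquad p=-ih\n,
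\end{equation*}
on functions of quasi-momentum $\theta$, with the inner product $\langle u,u'\rangle=\int w\bar uu'$. Let $u_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $E_j$, and write $M_{jk}=\langle u_j,Mu_k\rangle$. The symbol $\sum'$ denotes a sum that is multiplied by $h^d$ and averaged over $\theta$ in the dual torus. For $n\geq0$ we put
\begin{equation*}
e_n=\Sum_{E_j<0}|E_j|^n|u_j|^2,\qquad \bar e_n=\f1w\int_{\mathfrak a<0}|\mathfrak a|^n\f{d\xi}{(2\pi)^d},\qquad\delta_n=e_n-\bar e_n,
\end{equation*}
where $\mathfrak a=(|\xi|^2-V)/w$. We abbreviate
\begin{equation*}
\nu=\Phi'(V),\qquad v=V/w,\qquad X=\n\log V,\qquad Y=\n\log w.
\end{equation*}
Then
\begin{equation}\label{cl}
\bar e_0=\f\nu w,\qquad v\bar e_n=\Big(1+\f d{2n+2}\Big)\bar e_{n+1},\qquad w^2\bar e_1=\Phi(V).
\end{equation}

The only semiclassical input is the local Weyl law to leading order.

\begin{Lemma}\label{L21}
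Let $f(E)=|E|^n1_{\{E<0\}}$ or $f=1_{[-s,0)}$ with $s>0$, and let $\alpha,\alpha'$ be multi-indices. Then $\sum'_jf(E_j)\overline{p^\alpha u_j}\,p^{\alpha'}u_j$ is uniformly bounded, and its difference from
$$\f1w\int_{\R^d} f(\mathfrak a)\xi^{\alpha+\alpha'}\f{d\xi}{(2\pi)^d}$$
tends to zero uniformly as $h\eta\to0$.
\end{Lemma}

\noindent{\bf Proof.} Rescaling replaces $(h,\eta)$ by $(1,h\eta)$, so we may take $h=1$. By the Bloch decomposition, $\sum'_jf(E_j)u_j(x)\overline{u_j(y)}$ is the kernel of $f(A)$ on $L^2(\R^d,w\,dx)$. The operator $A$ is uniformly elliptic and bounded below, and its coefficients are bounded in every $C^k$. Elliptic regularity therefore bounds this kernel in every $C^k$.

Take a sequence with $\eta\to0$ and any base points, which we translate to the origin. Along a subsequence, $V$ and $w$ converge to constants in $C^\infty_{loc}$. Then $w^{1/2}Aw^{-1/2}$ converges on the core $C_c^\infty$, and hence in the strong resolvent sense, to an operator with constant coefficients. The limit has no eigenvalues, so the functions $f$ of these operators converge strongly. The kernels thus converge as distributions, and by the bounds above also in $C^\infty_{loc}$.\qed
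\vspace{5pt}

We say that $M=\sum_{|\alpha|\leq2}\beta_\alpha(x)p^\alpha$ is \emph{of gradient type} if $\|\n^k\beta_\alpha\|_2\leq C_k\eta^kD$ for all $k\geq0$.

\begin{Lemma}\label{L22}
\begin{enumerate}
\item[(1)] If $M$ is of gradient type, then
\begin{gather*}
\Sum_{E_j<0}\|Mu_j\|^2\leq CD^2,\qquad\Sum_{E_j<0}\|[A,M]u_j\|^2\leq C\eta^2D^2,\\
\Sum_{E_j<0\leq E_k}|M_{kj}|^2=o(D^2).
\end{gather*}
\item[(2)] For $n=1,2$ we have $\|\n e_n\|_2\leq CD$. Moreover, $\int\beta\,\n\delta_n=o(D^2)$ for every real function $\beta$ of gradient type.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} (1). By \eqref{slow}, the coefficients of $[A,M]$ are $O(\eta D)$ in $L^2$. The first two bounds thus follow from Lemma \ref{L21}. In the third sum, the terms with $E_j<-s$ contribute at most $Cs^{-2}\eta^2D^2$ by the second bound. By Lemma \ref{L21}, those with $-s\leq E_j<0$ contribute at most $(Cs+o(1))D^2$. We let $\eta\to0$ and then $s\to0$.

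(2). Let $f(E)=E_-^n$, let $f[E,E']$ be its divided difference, and let $\partial$ be a partial derivative. For every smooth real $\beta$, cyclicity of the trace gives
\begin{equation}\label{comm}
\begin{gathered}
\int\beta\,\partial(we_n)=\Sum_{j,k}\beta_{jk}\,f[E_j,E_k]\,[\partial,A]_{kj},\\
[\partial,A]u_j=-w^{-1}(\partial V+E_j\partial w)u_j.
\end{gathered}
\end{equation}
Only pairs with at least one negative energy contribute, and for these $|f[E_j,E_k]|(1+|E_j|)\leq C$. By the Cauchy-Schwarz inequality and Lemma \ref{L21}, the sum is at most $C\|\beta\|_2D$. This proves that $\|\n e_n\|_2\leq CD$.

Now let $\beta$ be of gradient type. By (1), the pairs on opposite sides of zero contribute $o(D^2)$. If both energies are negative, then $f[E_j,E_k]=f'(E_j)+O(|E_j-E_k|)$, and this error also contributes $o(D^2)$ by (1). Completing the sum over $k$ with the help of (1), we get
\begin{equation*}
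\int\beta\,\partial(we_n)=n\int\beta\,(e_{n-1}\partial V-e_n\partial w)+o(D^2).
\end{equation*}
Since $\partial(w\bar e_n)=n(\bar e_{n-1}\partial V-\bar e_n\partial w)$, Lemma \ref{L21} yields $\int\beta\,\partial(w\delta_n)=o(D^2)$. We replace $\beta$ by $\beta/w$ and use Lemma \ref{L21} once more.\qed
\vspace{5pt}

For a slow function $g$, define the symmetric vector operator $B_g$ and the vector field $\lambda_g$ by
\begin{equation*}
B_g=\f1{2w}(gp+pg),\qquad\lambda_g=\f12\n\f gw-\f{\n g}{4w}.
\end{equation*}
For $n=1,2$ and symmetric operators $M,M'$, set
\begin{gather*}
R_n[M,M']=\Sum_{j,k}r_n(E_j,E_k)\,M_{jk}\cdot M'_{kj},\\
r_n(E,E')=\f{E_-^n+(E')_-^n}2-\int_0^1\big((1-t)E+tE'\big)_-^n\,dt\geq0,
\end{gather*}
and put $\mathcal E_n(g)=R_n[B_g,B_1]+h^2\int\lambda_g\cdot\n e_n$.

\begin{Lemma}\label{L23}
For every slow function $g$, we have
\begin{align}
\int gv\,e_n&=\Big(1+\f d{2n+2}\Big)\int g\,e_{n+1}+\mathcal E_n(g),\qquad n=1,2,\label{HS}\\
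h\f{\partial}{\partial h}\int g\,e_3&=6\Big(R_2[g/w,v]-\mathcal E_2(g)\Big).\label{St}
\end{align}
\end{Lemma}

\noindent{\bf Proof.} Let $A$ depend analytically on a parameter, with derivative $A'$. For fixed $M$, first-order perturbation theory shows that the derivative of $\sum'_j(E_j)_-^{n+1}M_{jj}$ is
\begin{equation}\label{DK}
-(n+1)\Big(\Sum_j(E_j)_-^n\re\langle Mu_j,A'u_j\rangle-R_n[M,A']\Big).
\end{equation}
A shift of $\theta$ amounts to $p\mapsto p+s$. Under this shift, $\n_sA=2B_1$ and $\operatorname{div}_sB_g=dg/w$. The average over $\theta$ of $\Tr(B_gA_-^{n+1})$ does not depend on $s$, so its divergence vanishes. Hence
\begin{equation*}
\f d{2n+2}\int g\,e_{n+1}=\Sum_j(E_j)_-^n\re\langle B_gu_j,B_1u_j\rangle-R_n[B_g,B_1].
\end{equation*}
The eigenvalue equation gives $h^2|\n u_j|^2=(V+E_jw)|u_j|^2+\f{h^2}2\Delta|u_j|^2$, and therefore
\begin{equation*}
\re\langle B_gu_j,B_1u_j\rangle=\int g(v+E_j)|u_j|^2-h^2\int\lambda_g\cdot\n|u_j|^2.
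\end{equation*}
This proves \eqref{HS}. Next, $h\partial_hA=2(A+v)$. Using \eqref{DK} with $M=g/w$, and recalling the factor $h^d$, we find
\begin{equation*}
h\f\partial{\partial h}\int g\,e_3=(d+6)\int g\,e_3-6\int gv\,e_2+6R_2[g/w,v].
\end{equation*}
Together with \eqref{HS} for $n=2$, this is \eqref{St}.\qed

\begin{Lemma}\label{L24}
Let $h=1$, let $m$ be slow, and put $g=mw^3/V$. Then
\begin{equation}\label{red}
\begin{split}
\int mw^2\delta_1=R_1[B_g,B_1]&+\int\nu m\Big(-\f{d^2-4}{48}|X|^2-\f14X\cdot Y+\f12|Y|^2\Big)\\
&+\int\nu\,\n m\cdot\Big(\f Y2-\f{d+1}{12}X\Big)+o(D^2).
\end{split}
\end{equation}
For all $\eta\leq1$, the error term is bounded by $CD^2$.
\end{Lemma}

\noindent{\bf Proof.} We first evaluate $R_2$ for all $h\leq1$. Let each of $M,M'$ be a slow function or one of the operators $B_f$ with $f$ slow. Then $\dot M=\f ih[A,M]$ is of gradient type. Up to coefficients that are $O(\eta D)$ in $L^2$, its symbol is the derivative $\dot M_{\rm cl}$ of the symbol of $M$ along
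$$\dot x=2\xi/w,\qquad\dot\xi=(\n V+\mathfrak a\n w)/w.$$
We have $r_2(E,E')\leq(E-E')^2/6$, with equality if both energies are negative, and $r_2=0$ if neither is. Lemmas \ref{L21} and \ref{L22} (1) thus give
\begin{equation}\label{R2}
R_2[M,M']=\f{h^2}6\iint_{\mathfrak a<0}\dot M_{\rm cl}\cdot\dot M'_{\rm cl}\,\f{dx\,d\xi}{(2\pi)^d}+o(h^2D^2).
\end{equation}
Write $\xi=\sqrt{sV}\,\mathbf e$ with $|\mathbf e|=1$. The symbol of $B_f$ is $c\xi$ with $c=f/w$, and its derivative is
$$v\big[c(X-(1-s)Y)+2s(\mathbf e\cdot\n c)\mathbf e\big].$$
The means of $s$ and $s^2$ over the ball $\{\mathfrak a<0\}$ are $\f d{d+2}$ and $\f d{d+4}$.

Put $\tilde g=g/v$. By \eqref{R2} and Lemma \ref{L22} (2), the four quantities
$$\int\lambda_g\cdot\n e_1,\qquad\int\lambda_{\tilde g}\cdot\n e_2,\qquad h^{-2}R_2[B_{\tilde g},B_1],\qquad h^{-2}R_2[\tilde g/w,v]$$
equal $\int\nu S_i+o(D^2)$ for $i=0,1,2,3$, respectively, where
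\begin{align*}
S_0&=\f14\big(m(Y-X)+\n m\big)\cdot\Big(X-\f4{d+2}Y\Big),\\
S_1&=\f1{d+2}\big(2m(Y-X)+\n m\big)\cdot\Big(X-\f6{d+4}Y\Big),\\
S_2&=\f m6\Big(\f{d-2}{d+2}|X|^2+\f{8(d+3)}{(d+2)(d+4)}X\cdot Y-\f{12}{d+4}|Y|^2\Big)\\
&\quad+\f{\n m}{3(d+2)}\cdot\Big(X-\f{2(d+3)}{d+4}Y\Big),\\
S_3&=\f2{3(d+2)}\big(m(3Y-2X)+\n m\big)\cdot(X-Y).
\end{align*}
By Lemma \ref{L21}, $\delta_3\to0$ as $h\to0$. Integrating \eqref{St} over $0<h\leq1$, we obtain at $h=1$ that
$$\int\tilde g\,\delta_3=3\int\nu(S_3-S_1-S_2)+o(D^2).$$
On the other hand, \eqref{cl} and \eqref{HS} give
$$\int mw^2\delta_1=\mathcal E_1(g)+\f{d+4}4\Big(\mathcal E_2(\tilde g)+\f{d+6}6\int\tilde g\,\delta_3\Big).$$
Consequently, the left side of \eqref{red} equals
$$R_1[B_g,B_1]+\int\nu\Big(S_0+\f{d+4}8\big[(d+6)S_3-(d+4)(S_1+S_2)\big]\Big)+o(D^2).$$
Collecting terms yields \eqref{red}. For arbitrary $\eta\leq1$, the four quantities above are $O(D^2)$ by Lemma \ref{L22}, which proves the last assertion.\qed

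\section{Energy Estimates at the Fermi Level}\label{S3}

From now on $h=1$. For a function $f$, we write $c=f/w$ and
\begin{equation*}
\mathcal I(f)=\f{\nu V}w\Big(\f d4c^2|X|^2+c\,X\cdot\n c+|\n c|^2\Big).
\end{equation*}
With $g=mw^3/V$, we define
\begin{equation}\label{Q}
\begin{split}
\mathcal Q(V,w,m)=\ &\nu m\Big(-\f{(d-1)(d-2)}{48}|X|^2+\f18X\cdot Y\Big)\\
&+\nu\,\n m\cdot\Big(\f Y4-\f{2d-1}{24}X\Big)+\f1{16}\mathcal I(g-1).
\end{split}
\end{equation}
This is a quadratic form in $(\n V,\n w,\n m)$ whose coefficients are smooth functions of $(V,w,m)$. This section is devoted to the following estimate.

\begin{Theorem}\label{T31}
For every slow function $m$, we have
\begin{equation*}
\int mw^2\delta_1\leq\int\mathcal Q(V,w,m)+o(D^2).
\end{equation*}
\end{Theorem}

In view of Lemma \ref{L24}, we have to bound $R_1$. The kernel $r_1$ vanishes unless the two energies have opposite signs. Since $4|E_j|E_k\leq(E_k-E_j)^2$ for such a pair, every slow $f$ satisfies
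\begin{equation}\label{amgm}
0\leq R_1[B_f,B_f]=\Sum_{E_j<0\leq E_k}\f{|E_j|E_k}{E_k-E_j}|(B_f)_{jk}|^2\leq\f14I(f),
\end{equation}
where
\begin{equation*}
I(f)=\Sum_{E_j<0\leq E_k}(E_k-E_j)|(B_f)_{jk}|^2=\Sum_{E_j<0}\langle B_fu_j,(A-E_j)B_fu_j\rangle.
\end{equation*}
The last equality holds because the pairs of negative energies cancel. We begin with a rough estimate in terms of $J=\int\n V\cdot\n e_0$.

\begin{Lemma}\label{L31}
Let $c=f/w=F(z)$ be slow, and put $\mathbf a=\f12(\n c+cY)$. Then
\begin{equation}\label{Iform}
\begin{split}
I(f)=\ &\f12\int c^2(\n V\cdot\n e_0-\n w\cdot\n e_1)+2\int c\,\mathbf a\cdot(e_0\n V-e_1\n w)\\
&+\Sum_{E_j<0}\int\Big(|\n c|^2|\n u_j|^2-4\re\,\bar u_j\,\mathbf a\cdot(\n^2u_j)\n c\Big)\\
&+\int\big(|\n\mathbf a|^2e_0-\Delta c\;\mathbf a\cdot\n e_0\big).
\end{split}
\end{equation}
Moreover, for all $\eta\leq1$ and with $C$ independent of $F$,
\begin{equation}\label{rough}
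I(f)\leq2\|F\|_{C^2}^2(J+CD^2),\qquad\Big|\int w\delta_1\Big|\leq C(J+CD^2).
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} We have $iB_fu_j=c\n u_j+\mathbf au_j$. The operator $\mathcal L=-\Delta-V-E_jw$ satisfies $\mathcal Lu_j=0$ and $\mathcal L\n u_j=(\n V+E_j\n w)u_j$. We expand $\int\overline{B_fu_j}\cdot\mathcal LB_fu_j$. For the two square terms we use
$$\int\overline{\beta u}\,\mathcal L(\beta u)=\int|\n\beta|^2|u|^2+\re\int\beta^2\bar u\,\mathcal Lu,$$
and for the cross term we use $\mathcal L(cu)=c\mathcal Lu-2\n c\cdot\n u-u\Delta c$. This gives \eqref{Iform}.

Put $b=2\|F\|_{C^2}$. By Lemmas \ref{L21} and \ref{L22} (2),
$$I(f)=\f12\int c^2\n V\cdot\n e_0+O(b^2D^2).$$
The same holds for $c'=\sqrt{b^2-c^2}$ in place of $c$. We add the two relations and use $I(wc')\geq0$, which proves the first bound in \eqref{rough}. The second follows from Lemma \ref{L24} with $m=1/w$, because $|R_1[B_g,B_1]|\leq I(g)+I(1)$ by \eqref{amgm}.\qed
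\vspace{5pt}

Lemma \ref{L22} (2) does not cover the term of \eqref{Iform} containing $\n e_0$, and the next lemma takes its place. Fix an even Schwartz function $\psi\geq0$ such that $\hat\psi(q)=\int_{\R^d}\psi(x) e^{-iq\cdot x}dx$ is nonnegative, is supported in the unit ball, and satisfies $\hat\psi(0)=1$. Then $1-\hat\psi(q)$ is comparable to $\min\{|q|^2,1\}$.

\begin{Lemma}\label{L32}
There exists $\eta_0\in(0,1]$ such that the Fourier multiplier $S$ with symbol $\hat\psi(q/\eta_0)$ satisfies $\|S\delta_0\|_2\leq CD$ for all sufficiently small $\eta$.
\end{Lemma}

\noindent{\bf Proof.} Choose $\Lambda$, depending only on $K$, with $\Lambda^{-1}\leq V\leq\Lambda$. We keep $w$ fixed and replace $V$ by a trigonometric polynomial $U$ with wave vectors $|q|\leq1$ and values in $[(4\Lambda)^{-1},4\Lambda]$. Put
$$\mathcal F(U)=\int w\,e_1[U],\qquad G(U)=\mathcal F(U)-\int\Phi(U)/w.$$
Since $\mathcal F$ is the averaged trace of $A_-$, it is convex, and the variational principle gives
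\begin{equation}\label{sub}
\mathcal F(U')\geq\mathcal F(U)+\int(U'-U)\,e_0[U].
\end{equation}
Applying Lemmas \ref{L21} and \ref{L31} to the data $(U,z)$, we obtain $0\leq e_0[U]\leq C$ and
\begin{equation}\label{GU}
|G(U)|\leq C\Big(\int\n U\cdot\n e_0[U]+C\|\n U\|_2^2+CD^2\Big).
\end{equation}
The remaining argument consists of three steps.

\vspace{.1cm}
\textit{Step 1.} We claim that
\begin{equation}\label{low}
G(V)\geq-CD^2.
\end{equation}
Let $V_t=e^{t\Delta}V$ and $y(t)=G(V_t)$. The function $y$ is bounded and Lipschitz, and $\|\n V_t\|_2\leq D$. By \eqref{sub} and \eqref{GU}, for almost every $t>0$,
$$y'(t)=\int\Big(e_0[V_t]-\f{\Phi'(V_t)}w\Big)\Delta V_t\leq-\f{|y(t)|}{C}+C'D^2.$$
If $y(0)<-CC'D^2$, this forces $y(t)\to-\infty$. Hence \eqref{low} holds.

\vspace{.1cm}
\textit{Step 2.} We claim that for a suitable $\eta_0$, every measurable $b$ with values in $\Sigma=[(2\Lambda)^{-1},2\Lambda]$ satisfies
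\begin{equation}\label{up}
\mathcal F(Sb)\leq\int\Phi(b)/w+CD^2.
\end{equation}
In this step, $C$ does not depend on $\eta_0$ unless indicated. Let $\tilde\Phi=\Phi+C_1\operatorname{dist}(\cdot,\Sigma)^2$. We take $C_1$ so large that $\tilde\Phi'((4\Lambda)^{-1})<0$ and that $\tilde\Phi'(4\Lambda)$ exceeds the uniform bound for $wSe_0[U]$. Consider
$$\mathcal J(b)=\mathcal F(Sb)-\int\tilde\Phi(b)/w,\qquad(4\Lambda)^{-1}\leq b\leq4\Lambda.$$
Since $S$ has finite rank and $\tilde\Phi$ is convex, $\mathcal J$ has a maximizer $b$. Put $s=Se_0[Sb]$. By \eqref{sub}, $b$ minimizes the functional $b'\mapsto\int(\tilde\Phi(b')/w-b's)$. The choice of $C_1$ then gives
\begin{equation*}
\tilde\Phi'(b)=ws.
\end{equation*}
Thus $b$ is a Lipschitz function of $(s,w)$, and $s$ is a Lipschitz function of $(b,w)$.

Define
$$\mathcal V(f)=\int f(1-S)f=\f12\int_{\R^d}\psi(y)\|f(\cdot+y/\eta_0)-f\|_2^2\,dy.$$
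Then $\mathcal V(w)\leq C\eta_0^{-2}D^2$ and $\mathcal V(s)\leq C\mathcal V(b)+C\mathcal V(w)$. The wave vectors of $s$ satisfy $|q|\leq\eta_0$, so $\|\n s\|_2^2\leq C\eta_0^2\mathcal V(s)$. Since $\int\n Sb\cdot\n e_0[Sb]=\int\n b\cdot\n s$, we deduce from \eqref{GU} that
\begin{equation}\label{G1}
G(Sb)\leq C\big(\|\n s\|_2^2+D^2\big)\leq C\eta_0^2\mathcal V(b)+CD^2.
\end{equation}
On the other hand, $\Phi$ is uniformly convex on the range of $b$, and $\int(S(b^2)-(Sb)^2)\geq\mathcal V(b)$ because $0\leq S\leq1$. Therefore
\begin{equation}\label{G2}
\begin{split}
\int\f{\Phi(b)-\Phi(Sb)}w&=\int\f{S\Phi(b)-\Phi(Sb)}w+\int\Phi(b)(1-S)\f1w\\
&\geq C^{-1}\mathcal V(b)-C\sqrt{\mathcal V(b)\mathcal V(w)}.
\end{split}
\end{equation}
As $\tilde\Phi\geq\Phi$, the value $\mathcal J(b)$ is at most $G(Sb)$ minus the left side of \eqref{G2}. Fixing $\eta_0$ small, we conclude from \eqref{G1} and \eqref{G2} that $\max\mathcal J\leq C_{\eta_0}D^2$. This proves \eqref{up}.

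\vspace{.1cm}
\textit{Step 3.} Let $\eta$ be small compared with $\eta_0$. Then $V=Sb$ for a trigonometric polynomial $b$ with the same wave vectors as $V$. The symbol of $S^{-1}-1$ is smooth and $O(|q|^2)$ near the origin. Hence
$$\|b-V\|_\infty=o(1),\qquad\|b-V\|_2\leq CD,\qquad\Big|\int\bar e_0(b-V)\Big|\leq CD^2.$$
Put $\zeta=\eps_0(Se_0-\bar e_0)$. For small $\eps_0$ and $\eta$, the function $b+\zeta$ takes values in $\Sigma$. By \eqref{sub}, \eqref{low}, \eqref{up} and Taylor's formula,
$$\int\zeta\,Se_0\leq\int\f{\Phi(b+\zeta)-\Phi(V)}w+CD^2\leq\int\zeta\,\bar e_0+C\|\zeta\|_2^2+CD^2.$$
Taking $C\eps_0\leq\f12$ gives $\|Se_0-\bar e_0\|_2\leq CD$. Since $\|S\bar e_0-\bar e_0\|_2\leq CD$, the lemma follows.\qed

\begin{Lemma}\label{L33}
For every slow function $f$, we have $I(f)=\int\mathcal I(f)+o(D^2)$.
\end{Lemma}

\noindent{\bf Proof.} Suppose first that $c=f/w$ is a polynomial in $z$. The wave vectors of $c^2\n V$ are then $O(\eta)$. Lemma \ref{L32} gives, for small $\eta$,
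\begin{equation}\label{e0}
\Big|\int c^2\n V\cdot\n\delta_0\Big|\leq2\|\operatorname{div}(c^2\n V)\|_2\,\|S\delta_0\|_2\leq C\eta D^2.
\end{equation}
The last line of \eqref{Iform} is $O(\eta D^2)$. By \eqref{e0} and Lemmas \ref{L21} and \ref{L22} (2), the other four terms may be replaced by their classical values with an error $o(D^2)$. Their integrands add up to $\nu V/w$ times
\begin{align*}
&c^2\Big(\f d4|X|^2-X\cdot Y+\f2{d+2}|Y|^2\Big)+c(\n c+cY)\cdot\Big(X-\f2{d+2}Y\Big)\\
&\qquad+\f d{d+2}|\n c|^2+\f2{d+2}(\n c+cY)\cdot\n c,
\end{align*}
and the result is $\mathcal I(f)$.

The case $c=1$ of \eqref{e0} shows that $J=O(D^2)$. By \eqref{rough}, the nonnegative quadratic form $F\mapsto I(wF(z))$ is thus bounded by $C\|F\|_{C^2}^2D^2$, and the same is true of $F\mapsto\int\mathcal I(wF(z))$. The general case follows by approximating $F$ with polynomials in $C^2(K)$.\qed
\vspace{5pt}

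\noindent{\bf Proof of Theorem \ref{T31}.} Put $f_\pm=(g\pm1)/2$. By polarization, \eqref{amgm} and Lemma \ref{L33},
$$R_1[B_g,B_1]=R_1[B_{f_+},B_{f_+}]-R_1[B_{f_-},B_{f_-}]\leq\f14\int\mathcal I(f_+)+o(D^2).$$
Polarizing $\mathcal I$ in the same way and using $g/w=mw^2/V$, we find
\begin{equation*}
\begin{split}
\mathcal I(f_+)=\ &\f14\mathcal I(g-1)+\nu m\Big(\f{d-2}4|X|^2+\f32X\cdot Y-2|Y|^2\Big)\\
&+\nu\,\n m\cdot\Big(\f X2-Y\Big).
\end{split}
\end{equation*}
Inserting these two relations into \eqref{red} gives the form \eqref{Q}.\qed

\section{Lieb-Thirring Inequalities with the Thomas-Fermi Constant}\label{S4}

We now deduce the main theorems from Theorem \ref{T31}. The link with the unweighted problem is the following consequence of the spectral theorem, which we use in the manner of Berezin \cite{Ber}. Every $H^1$ function $u$ of quasi-momentum $\theta$ satisfies
\begin{equation}\label{ber}
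\int_\T\big(|\n u|^2-V|u|^2\big)\geq-\sum_j(E_j)_-\Big|\int_\T w\bar u_ju\Big|^2.
\end{equation}
We treat the periodic case first, since it shows most simply how the weight is chosen.
\vspace{5pt}

\noindent{\bf Proof of Theorem \ref{T3}.} Take $z=V$, $m=1$ and $w^3=V^{1-\kappa}$ with $0<\kappa<1$. By \eqref{ber}, \eqref{cl} and Theorem \ref{T31},
$$\Tr_\Gamma(-\Delta-V)_-\leq\int_\T w^2e_1\leq\int_\T\big(\Phi(V)+\mathcal Q\big)+o(D^2).$$
Here $Y=\f{1-\kappa}3X$ and $g=V^{-\kappa}$, so that
$$\mathcal Q\leq\nu|X|^2\Big(-\f{d(d-3)}{48}-\f\kappa{24}+C_\Lambda\kappa^2\Big).$$
We fix $\kappa$ so small that the bracket is negative, and then take $\eta$ small.\qed
\vspace{5pt}

We next pass to $\R^d$ and to coefficients that are only in $H^1$. For a state $\g$ with density $\rho$ and a real function $\varphi$, put
$$\mathcal K(\varphi)=\Tr(-\Delta\,\varphi\g\varphi)-\cTF\int_{\R^d}\varphi^2\rho^{1+\f2d}dx.$$
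We also use the seminorm
$$H(f)^2=\int_{|y|\leq1}\|\n f(\cdot+y)-\n f\|_2^2\,dy.$$
In Fourier space its weight is comparable to $|q|^2\min\{|q|^2,1\}$. In particular, a ball of any other radius gives an equivalent seminorm.

\begin{Lemma}\label{L41}
Let $\Lambda>1$ and $\eps>0$. Suppose that $b,w_0:\R^d\to[\Lambda^{-1},\Lambda]$ differ from constants by $H^1$ functions, that $\varphi\in H^1(\R^d,[0,1])$, and that $\rho=\Phi'(b)$ wherever $\varphi\neq0$. Put $z_0=(b,w_0,\varphi^2)$. Then
\begin{equation*}
\mathcal K(\varphi)\geq-\int_{\R^d}\mathcal Q(z_0)dx-\eps\|\n z_0\|_2^2-C_{\Lambda,\eps}H(z_0)^2.
\end{equation*}
\end{Lemma}

\noindent{\bf Proof.} Since $\rho$ is bounded where $\varphi\neq0$, the quantity $\mathcal K(\varphi)$ is finite. We cut off $\varphi$ smoothly between the radii $R$ and $2R$, and we interpolate $b$ and $w_0$ to their constant values between $2R$ and $4R$. All terms in the assertion converge as $R\to\infty$. We may therefore assume that $z_0$ is constant and $\varphi=0$ outside a ball, and we regard $z_0$ as a function on a large torus. Write $m=\varphi^2$, $D_0=\|\n z_0\|_2$ and $H=H(z_0)$.

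Let $V$ and $w$ arise from $b$ and $w_0$ through the multiplier $\hat\psi(q/\eta)$. Let $m_\eta$ arise from $m$ through a multiplier $\psi_1(q/\eta)$, where $\psi_1\in C_c^\infty(B_1,[0,1])$ is even and equals one near the origin. Then $z=(V,w,m_\eta)$ takes values in a box depending only on $\Lambda$, and
\begin{equation}\label{app}
\|\n z\|_2\leq D_0,\qquad\|z-z_0\|_{H^1}+\big\||\n|^{-1}(m-m_\eta)\big\|_2\leq C_\eta H.
\end{equation}

We apply \eqref{ber} to the products of $\varphi$ with the eigenfunctions of $\g$. These products are supported in one cell, so they are admissible for every $\theta$. Using $\g\leq1$ and Bessel's inequality, and averaging over $\theta$, we obtain
$$\Tr(-\Delta\,\varphi\g\varphi)\geq\int m\big(V\rho-\Phi(V)\big)-\int mw^2\delta_1.$$
Where $m\neq0$, Taylor's formula gives $V\rho-\Phi(V)\geq\cTF\rho^{1+2/d}-C|V-b|^2$. Lemma \ref{L22} (2) gives $\|\n(w^2\delta_1)\|_2\leq CD_0$. By \eqref{app}, replacing $m$ with $m_\eta$ in the last integral therefore costs at most $C_\eta HD_0$. For small $\eta$, Theorem \ref{T31} now yields
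$$\mathcal K(\varphi)\geq-\int\mathcal Q(z)-\f\eps2D_0^2-C_\eta\big(H^2+HD_0\big).$$
Finally, $\|\n z\|_\infty\leq C$ and \eqref{app} imply that
$$\int|\mathcal Q(z)-\mathcal Q(z_0)|\leq C\int|z-z_0||\n z|^2+CD_0\|\n(z-z_0)\|_2\leq C_\eta HD_0.$$
Young's inequality completes the proof.\qed
\vspace{5pt}

\noindent{\bf Proof of Theorem \ref{T1}.} Let $\phi=\sqrt\rho\in H^1(\R^d)$ and $t=\log\phi$. Fix $\chi\in C_c^\infty((-1,1),[0,1])$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$. Fix also a nondecreasing $\vartheta\in C^\infty(\R,[0,1])$ with bounded derivatives and $\vartheta'\geq1$ on $[0,\log2]$. Let $0<\delta<\f12$, $0\leq\kappa\leq1$ and $t_*\in\R$ be parameters, and define
$$L=\delta^{-2},\qquad\varphi_k=\chi(t/L-k),\qquad\Omega_k=\{|t-kL|\leq L+1\}.$$
Below, $C$ depends only on $d$, and $C_\delta$ only on $d$ and $\delta$. We claim that
\begin{equation}\label{win}
\begin{split}
\mathcal K(\varphi_k)\geq\ &\int_{\R^d}\varphi_k^2\Big(\f{d-3}{3d}+\f\kappa{6d}\vartheta'(t-t_*)\Big)|\n\phi|^2dx\\
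&-\int_{\Omega_k}\Big(C(\kappa^2+\delta)+C_\delta\,\omega\Big)|\n\phi|^2dx.
\end{split}
\end{equation}
A unitary dilation of $\g$ shifts $t$ by a constant and, if $t_*$ is shifted with it, multiplies all terms by the same factor. It is therefore enough to treat $k=0$.

\vspace{.1cm}
\textit{Step 1. Choice of the weight.} Let $\beta$ be smooth with $0\leq\beta'\leq1$, $\beta(s)=s$ for $|s|\leq L$, and $\beta'(s)=0$ for $|s|\geq L+1$. Put $m=\varphi_0^2$, and define $b$, $g_0$ and $w_0$ by
$$\Phi'(b)=e^{2\beta(t)},\qquad g_0=e^{-\kappa\vartheta(\beta(t)-t_*)},\qquad w_0^3=\f{g_0\,b}{m+\delta}.$$
Then $z_0=(b,w_0,m)$ satisfies the assumptions of Lemma \ref{L41}, with $\Lambda$ depending only on $d$ and $\delta$. For these data $X=\f4d\n\beta(t)$, and
$$\nu|X|^2\leq C|\n\phi|^21_{\Omega_0},\qquad|\n m|\leq C\delta^2|X|,\qquad3Y=X+\n\log g_0+O(\delta|X|).$$
Moreover, $g=g_0m/(m+\delta)$, so that
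$$|g-1|\leq\kappa+\f\delta{m+\delta},\qquad|\n g|\leq C(\kappa+\delta)|X|.$$
Since $b/w_0^3\leq C(m+\delta)$, it follows that
$$\mathcal I(g-1)\leq C\nu(m+\delta)\big((g-1)^2|X|^2+|\n g|^2\big)\leq C(\kappa^2+\delta)\nu|X|^2.$$
Inserting these bounds into \eqref{Q}, we obtain
\begin{equation}\label{Qz}
\begin{split}
\mathcal Q(z_0)&\leq\nu m\Big(-\f{d(d-3)}{48}|X|^2+\f1{24}X\cdot\n\log g_0\Big)+C(\kappa^2+\delta)\nu|X|^2\\
&\leq-m\Big(\f{d-3}{3d}+\f\kappa{6d}\vartheta'(t-t_*)\Big)|\n\phi|^2+C(\kappa^2+\delta)|\n\phi|^21_{\Omega_0}.
\end{split}
\end{equation}

\vspace{.1cm}
\textit{Step 2. The error terms.} We have $z_0=F(\phi)$, where $\|F\|_{C^2}\leq C_\delta$ and $F'(\phi)=0$ outside $\Omega_0$. Hence
$$\|\n z_0\|_2^2\leq C_\delta\int_{\Omega_0}|\n\phi|^2dx.$$
To estimate $H(z_0)$, we use the ball of radius $r=e^{-2(L+1)/d}$, and note that $r\leq\rho^{-1/d}\leq r^{-1}$ on $\Omega_0$. By the symmetry between $x$ and $x+y$, it suffices to integrate over the pairs with $|\n z_0(x+y)|\leq|\n z_0(x)|$. For such a pair, $|\n z_0(x+y)-\n z_0(x)|$ is at most $C_\delta|\n\phi(x)|1_{\Omega_0}(x)$. By the chain rule, it is also at most
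$$C_\delta|\n\phi(x+y)-\n\phi(x)|+C_\delta|\phi(x+y)-\phi(x)|\,|\n\phi(x)|.$$
The definition of $\omega$ thus gives
$$H(z_0)^2\leq C_\delta\int_{\Omega_0}\omega|\n\phi|^2dx.$$
We apply Lemma \ref{L41} with $\eps=\delta/C_\delta$. Together with \eqref{Qz}, this proves \eqref{win}.

\vspace{.1cm}
\textit{Step 3. Summation.} We have $\sum_k\varphi_k^2=1$ where $\rho>0$, and $\rho\sum_k|\n\varphi_k|^2\leq CL^{-2}|\n\phi|^2$. Each point lies in at most three of the sets $\Omega_k$. Choose $t_*$ so that $\int\vartheta'(t-t_*)|\n\phi|^2dx\geq W_*/2$. The IMS localization formula and \eqref{win} then give
\begin{equation*}
\begin{split}
\mathcal K(1)&=\sum_k\mathcal K(\varphi_k)-\int_{\R^d}\rho\sum_k|\n\varphi_k|^2dx\\
&\geq\f{d-3}{3d}W+\f\kappa{12d}W_*-C(\kappa^2+\delta)W-C_\delta\Wo,
\end{split}
\end{equation*}
where we may assume $C\geq1$. Taking $\kappa=W_*/(24dCW)$ and $C\delta\leq\eps$, we obtain \eqref{main}. Assertion (1) follows with $\eps=\f{d-3}{6d}$, and assertion (2) with $\eps=c_3\tau^2/2$.\qed
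\vspace{5pt}

\noindent{\bf Proof of Theorem \ref{T2}.} If $\sqrt\sigma\notin H^1(\R^d)$, then by \cite{HO} no state has density $N\sigma$, and there is nothing to prove. Otherwise, $W(N\sigma)=NW(\sigma)$ and $W_*(N\sigma)=NW_*(\sigma)>0$.

The two quotients in the definition of $\omega$ do not depend on $N$, while the radius $(N\sigma(x))^{-1/d}$ tends to zero wherever $\sigma(x)>0$. By the Lebesgue differentiation theorem, $\omega\to0$ almost everywhere on $\{\n\sqrt\sigma\neq0\}$. Since $\omega\leq1$, dominated convergence gives $\Wo(N\sigma)=o(N)$ as $N\to\infty$. We let $N\to\infty$ and then $\eps\to0$ in \eqref{main}. This shows that \eqref{profile} holds for all sufficiently large $N$ with any constant
$$0<c(\sigma)<\f{d-3}{3d}W(\sigma)+c_d\f{W_*(\sigma)^2}{W(\sigma)},$$
and Theorem \ref{T2} is proved.\qed

\end{document}
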